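\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A Short Proof of the Free Boundary Isometric Embedding Theorem in the Unit Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of T. Koerber's theorem that a disc with positive Gauss curvature and boundary of geodesic curvature one has an isometric embedding into the unit ball which meets the unit sphere orthogonally and is unique up to orthogonal transformations. We solve for the second fundamental form instead of the embedding. The free boundary conditions then become one linear condition, and a single continuity argument yields both existence and uniqueness. We also correct the regularity assertion of the original statement.
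\end{abstract}
\maketitle

\section{Introduction}
The Weyl problem asks whether every positively curved metric on the two-sphere is induced by an embedding into $\mathbb{R}^3$. H. Weyl proposed to attack it by the continuity method and found the basic curvature estimate, see \cite{weyl}. Solutions were given by L. Nirenberg and A. Pogorelov, see \cite{nirenberg,pogorelov}. In \cite{koerber}, T. Koerber established a counterpart for the unit disc $D\subset\mathbb{C}$, with a view towards quasi-local mass. His result has since been used by S. Aryan, B.-X. Han and Z.-N. Zhu to construct contracting transport maps, see \cite{ahz}.

We say that an immersion $F:\bar D\to\mathbb{R}^3$ has \emph{free boundary} if $F(\partial D)\subset\mathbb{S}^2$ and $F$ is orthogonal to $\mathbb{S}^2$ along $\partial D$. The purpose of this paper is to give a short proof of the following theorem.

\begin{thm}\label{main}
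Let $k\geq4$ and $\alpha\in(0,1)$. Suppose that $h$ is a $C^{k,\alpha}$-metric on $\bar D$ with Gauss curvature $K_h>0$ on $\bar D$ and geodesic curvature $k_h=1$ on $\partial D$. Then $(\bar D,h)$ admits an isometric embedding
$$F:\bar D\to\{x\in\mathbb{R}^3:|x|\leq1\}$$
with free boundary. The map $F$ is of class $C^{k,\alpha}$, and it is of class $C^{k+1,\alpha}$ if and only if $K_h\in C^{k-1,\alpha}(\bar D)$. Every isometric immersion of $(\bar D,h)$ of class $C^{4,\alpha}$ with free boundary differs from $F$ by an element of $O(3)$.
\end{thm}

This departs from \cite[Theorem 1.1]{koerber} in one respect. There, $F$ is asserted to be of class $C^{k+1,\alpha}$ without any condition on $K_h$. That assertion is false: by the Gauss equation, it forces $K_h\in C^{k-1,\alpha}(\bar D)$, and this fails for the metric in Appendix \ref{example}. Theorem \ref{main} provides the additional derivative whenever it can exist.

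In \cite{koerber}, the unknown is the map $F$, for which the boundary conditions are non-linear and formally overdetermined. Openness is proved there by constructing a power series of maps, recovering the contact angle at every order and estimating all coefficients. Closedness uses a boundary Krylov-Evans estimate for a Monge-Amp\`ere equation, and uniqueness is a separate argument. None of these steps will be needed here.

Our proof runs as follows. Since $k_h=1$, an isometric immersion has free boundary after a translation precisely if $\partial D$ is a line of curvature. We therefore solve the Gauss-Codazzi equations, which amount to one first-order equation for a complex function, subject to one real linear boundary condition. The linearisation has index $-3$. We allow a three-dimensional error in the boundary condition, apply the ordinary implicit function theorem, and observe that the error vanishes because the boundary curve closes up. The maximum principle and linear estimates show that the solutions along a path of metrics form a compact set. The number of solutions is thus constant along the path, and for a spherical cap it is one.

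Several ingredients are borrowed. The path of metrics and the use of the Codazzi equations to extend Weyl's estimate to the boundary are due to T. Koerber, see \cite[Lemmas 2.1 and 4.2]{koerber}; we include short proofs. I. Vekua treated infinitesimal bendings with prescribed variation of the geodesic torsion of the boundary as a Riemann-Hilbert problem, see \cite{vekua}, and our linearised problem is of this kind. For finite bendings under boundary conditions, see the work of V. Fomenko \cite{fomenko}. Lemma \ref{kernel} adapts W. Blaschke's proof of the infinitesimal rigidity of ovaloids, see \cite{blaschke}, and Lemma \ref{holder} uses the $L^p$-method of B. Bojarski, see \cite{bojarski}. Removing a finite-dimensional error by a balancing formula is familiar from gluing constructions, see for instance \cite{kapouleas}. Finally, M. Ghomi and C. Xiong proved that smooth, compact, non-negatively curved hypersurfaces with free boundary are embedded and convex, see \cite{ghomixiong}; we prove the case we need directly. Besides classical surface theory, we quote only the existence of isothermal coordinates and standard linear elliptic theory.

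In Section 2, we reformulate the problem and show that its solutions give embeddings into the ball. Section 3 contains the perturbation argument and Section 4 the a-priori estimates. Theorem \ref{main} is deduced in Section 5.

\section{Definition and properties of the solution space}
There is a $C^{k+1,\alpha}$-diffeomorphism of $\bar D$ which pulls $h$ back to a conformally flat metric, see \cite{hvdm}. It preserves all regularity classes in Theorem \ref{main}, so we may assume that $h=v^{-2}|dz|^2$ with $0<v\in C^{k,\alpha}(\bar D)$. In terms of the Euclidean operators $\bar\nabla$ and $\bar\Delta$,
\begin{equation}\label{curvatures}
K_h=v\bar\Delta v-|\bar\nabla v|^2,\qquad k_h=v-\partial_rv.
\end{equation}
Throughout Sections 2 to 4, we fix an integer $j$ such that
\begin{equation}\label{j}
2\leq j\leq k-1\qquad\text{and}\qquad K_h\in C^{j,\alpha}(\bar D).
\end{equation}
Let $v_0=2+|z|^2$ and $v_1=v$. For $t\in[0,1]$, we put $v_t=(1-t)v_0+tv_1$ and $h_t=v_t^{-2}|dz|^2$, and we write $K_t$ for the Gauss curvature of $h_t$.

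\begin{lem}\label{path}
We have $K_0=8$, $K_t>0$ and $k_{h_t}=1$. The map $t\mapsto K_t$ is continuous with values in $C^{j,\alpha}(\bar D)$.
\end{lem}
\begin{proof}
By \eqref{curvatures}, $K_0=8$, $k_{h_0}=1$ and $k_{h_t}$ is affine in $t$. Inserting $\bar\Delta v_l=(K_l+|\bar\nabla v_l|^2)/v_l$, where $l=0,1$, into the formula for $K_t$ gives
\[
K_t=(1-t)\frac{v_t}{v_0}K_0+t\frac{v_t}{v_1}K_1+t(1-t)v_0v_1\Big|\bar\nabla\log\frac{v_1}{v_0}\Big|^2.\qedhere
\]
\end{proof}

Let $F$ be an isometric immersion of $(\bar D,h_t)$ of class $C^4$. We identify tangent vectors with their images under $dF$, and symmetric two-tensors with self-adjoint endomorphisms. The unit normal is $\nu=e_1\times e_2$, where $e_1,e_2$ is an oriented orthonormal frame. The second fundamental form $A$ is given by $d\nu=-A$, and $H=\operatorname{tr}A$. On $\partial D$, let $\tau$ be the unit tangent and $\mu$ the outward co-normal, and let a prime denote the derivative in direction $\tau$. As $k_{h_t}=1$,
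\begin{equation}\label{frame}
\tau'=-\mu+A(\tau,\tau)\nu,\qquad \mu'=\tau+A(\tau,\mu)\nu,\qquad \nu'=-A(\tau,\tau)\tau-A(\tau,\mu)\mu.
\end{equation}

\begin{lem}\label{boundary}
Every such immersion satisfies
\begin{equation}\label{balance}
\int_{\partial D}A(\tau,\mu)\,\nu\,\mathrm{d}s=0.
\end{equation}
It has free boundary if and only if $F=\mu$ on $\partial D$. This can be achieved by a translation if and only if $A(\tau,\mu)=0$ on $\partial D$.
\end{lem}
\begin{proof}
By \eqref{frame}, $(\mu-F)'=A(\tau,\mu)\nu$. This gives the first and the last claim. Having free boundary means that $F=\pm\mu$ on $\partial D$, and the sign is positive because $F'\cdot\tau=\mu'\cdot\tau=1$.
\end{proof}

\begin{lem}\label{convex}
Suppose that $F$ has free boundary and that $A>0$. Then $F$ is an embedding, and $F\cdot\nu>0$ and $|F|<1$ in $D$.
\end{lem}
\begin{proof}
The Gauss map $\nu$ is an immersion, so it pulls the round metric back to a metric $\hat h$ of curvature one on $\bar D$. The outward co-normal of the immersion $\nu$ is $-\mu$, and $(-\mu)'=\nu'/A(\tau,\tau)$. Hence $\partial D$ is strictly convex with respect to $\hat h$. Any two distinct points $x,y\in\bar D$ are therefore joined by a minimising unit speed $\hat h$-geodesic $\gamma:[0,\ell]\to\bar D$ whose interior lies in $D$, and $\ell\leq\pi$. As $n=\nu\circ\gamma$ is an arc of a great circle, $\nu(x)=\cos(s)\,n(s)-\sin(s)\,\dot n(s)$ for all $s$. Consequently,
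\begin{equation}\label{support}
(F(y)-F(x))\cdot\nu(x)=\int_0^\ell\sin(s)\,A(\dot\gamma,\dot\gamma)\,\mathrm{d}s>0.
\end{equation}
In particular, $F$ is injective.

The function $F\cdot\nu$ vanishes on $\partial D$. If it is not positive in $D$, it has a non-positive minimum at some $x\in D$. Since $d(F\cdot\nu)=F\cdot d\nu$, we have $F(x)=-\lambda\nu(x)$ with $\lambda\geq0$. For $y\in\partial D$, \eqref{support} with $x$ and $y$ interchanged gives $F(x)\cdot\nu(y)>0$, so that $\nu(x)\cdot\nu(y)<0$. Thus $\nu(\partial D)$ misses the open hemisphere centred at $\nu(x)$. The part of this hemisphere covered by $\nu(D)$ is then non-empty, open and relatively closed, so it is the whole hemisphere. It follows that $\int_DK_t\,\mathrm{d}vol_{h_t}\geq2\pi$, which contradicts the Gauss-Bonnet formula.

Finally, $\Delta_{h_t}|F|^2=4+2HF\cdot\nu>0$, and so $|F|<1$ in $D$.
\end{proof}

We now write the Gauss-Codazzi equations in complex form. A symmetric two-tensor can be expressed uniquely as
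$$[m,w]=v_t^{-2}\big(m\,|dz|^2+\Re(w\,dz^2)\big)$$
with a real function $m$ and a complex function $w$. Its eigenvalues with respect to $h_t$ are $m\pm|w|$. It satisfies the Codazzi equations if and only if $v_t^2\partial_{\bar z}(v_t^{-2}w)=\partial_zm$, see \cite[Part II, Chapter VI]{hopf}. Since $dz(\mu)=v_tz$ and $dz(\tau)=iv_tz$, we have
$$[m,w](\tau,\mu)=-Rw,\qquad\text{where}\quad Rw=\Im(z^2w)\big|_{\partial D}.$$
The positive definite solutions of the Gauss equation $\det A=K_t$ are the tensors
\begin{equation}\label{A}
A=\big[\sqrt{K_t+|q|^2},\,q\big],\qquad q:\bar D\to\mathbb{C},
\end{equation}
and for these the Codazzi equations state that
$$P_t(q)=v_t^2\partial_{\bar z}(v_t^{-2}q)-\partial_z\sqrt{K_t+|q|^2}$$
vanishes. If $q\in C^{j,\alpha}(\bar D,\mathbb{C})$ and $P_t(q)=0$, Bonnet's theorem yields an isometric immersion $F$ of $(\bar D,h_t)$ with second fundamental form \eqref{A}, unique up to rotations and translations. Its frame $(dF,\nu)$ solves the Gauss-Weingarten equations, a linear system with $C^{j,\alpha}$-coefficients which can be integrated along rays from the origin. Hence $F\in C^{j+2,\alpha}(\bar D,\mathbb{R}^3)$. Moreover, if we require $v_t\partial_1F$, $v_t\partial_2F$, $\nu$ to be the standard basis at the origin, then $\nu\in C^0(\bar D,\mathbb{R}^3)$ depends continuously on $(t,q)$.

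The \emph{solution space} is
$$\mathcal{S}=\big\{(t,q)\in[0,1]\times C^{j,\alpha}(\bar D,\mathbb{C}):P_t(q)=0,\ Rq=0\big\}.$$
By Lemmas \ref{boundary} and \ref{convex}, the immersion associated with an element of $\mathcal{S}$ is, after a translation, an embedding into the closed unit ball with free boundary.

\section{Openness of the solution space}
In this section, we show that $\mathcal{S}$ is locally a graph over $[0,1]$. All function spaces are regarded as real vector spaces.

\subsection{The linear boundary value problem}
Given $\sigma:\bar D\to\mathbb{C}$, let
$$L_\sigma w=\partial_{\bar z}w-\tfrac12(\bar\sigma\,\partial_zw+\sigma\,\partial_z\bar w).$$

\begin{lem}\label{linear}
Let $l\geq1$, $\beta\in(0,1)$ and $\sigma\in C^{l-1,\beta}(\bar D,\mathbb{C})$ with $|\sigma|\leq\theta<1$. Every $w\in C^{l,\beta}(\bar D,\mathbb{C})$ satisfies
\begin{equation}\label{schauder}
|w|_{C^{l,\beta}(\bar D)}\leq c\big(|L_\sigma w|_{C^{l-1,\beta}(\bar D)}+|Rw|_{C^{l,\beta}(\partial D)}+|w|_{C^0(\bar D)}\big),
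\end{equation}
where $c$ depends only on $l$, $\beta$, $\theta$ and a bound for $|\sigma|_{C^{l-1,\beta}(\bar D)}$. Moreover,
$$(L_\sigma,R):C^{l,\beta}(\bar D,\mathbb{C})\to C^{l-1,\beta}(\bar D,\mathbb{C})\times C^{l,\beta}(\partial D,\mathbb{R})$$
is a Fredholm operator of index $-3$.
\end{lem}
\begin{proof}
Inequality \eqref{schauder} is the Schauder estimate \cite[Theorem 9.3]{adn}, which holds for elliptic systems satisfying the Lopatinski-Shapiro condition. We check these two hypotheses in Appendix \ref{lopatinski}. By \eqref{schauder}, the operators $(L_{s\sigma},R)$, $s\in[0,1]$, have closed range and finite-dimensional kernel. The index is constant along a continuous path of such operators, see \cite[Chapter IV, \S5]{kato}, so we may assume that $\sigma=0$.

The operator $L_0=\partial_{\bar z}$ is onto: given $g$, solve $\bar\Delta\phi=4g$ with zero boundary values and take $w=\partial_z\phi$. It remains to consider $R$ on holomorphic functions. A real function $\psi\in C^{l,\beta}(\partial D)$ is the imaginary part of a holomorphic function in $C^{l,\beta}(\bar D)$ which is unique up to a real constant. This function can be chosen divisible by $z^2$ if and only if $\psi$ is orthogonal to $1$, $\Re z$ and $\Im z$, and the choice is then unique. Hence the kernel is trivial and the cokernel has dimension three.
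\end{proof}

We fix $(t_0,q_0)\in\mathcal{S}$. Let $F$ be the associated embedding with free boundary, $\nu$ its normal and $A$ its second fundamental form. The linearisation of $P_{t_0}$ at $q_0$ is
$$Lw=v_{t_0}^2\partial_{\bar z}(v_{t_0}^{-2}w)-\partial_z\Re(\bar\sigma w),\qquad\text{where}\quad\sigma=\frac{q_0}{\sqrt{K_{t_0}+|q_0|^2}}.$$
It differs from $L_\sigma$ by terms of order zero, which are compact from $C^{j,\alpha}$ to $C^{j-1,\alpha}$. Consequently,
\begin{align*}
\mathcal{L}:C^{j,\alpha}(\bar D,\mathbb{C})\times\mathbb{R}^3&\to C^{j-1,\alpha}(\bar D,\mathbb{C})\times C^{j,\alpha}(\partial D,\mathbb{R}),\\
(w,\xi)&\mapsto(Lw,\,Rw-\xi\cdot\nu)
\end{align*}
is a Fredholm operator of index zero. We also consider
$$M:\mathbb{R}^3\to\mathbb{R}^3,\qquad M\xi=\int_{\partial D}(\xi\cdot\nu)\,\nu\,\mathrm{d}s.$$

\begin{lem}\label{kernel}
The operators $M$ and $\mathcal{L}$ are invertible.
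\end{lem}
\begin{proof}
If $M\xi=0$, then $\xi\cdot\nu=0$ on $\partial D$. Differentiating twice and using \eqref{frame} and $A(\tau,\tau)>0$, we find $\xi\cdot\tau=\xi\cdot\mu=0$. Thus $\xi=0$.

Now suppose that $\mathcal{L}(w,\xi)=0$. Then $B=[\Re(\bar\sigma w),w]$ satisfies the Codazzi equations and $B(\tau,\mu)=-\xi\cdot\nu$. At a given point, let $e_1,e_2$ be an oriented orthonormal basis in which $A$ is diagonal. As $B$ is the derivative of \eqref{A} in direction $w$ and the determinant of \eqref{A} does not depend on $q$,
\begin{equation}\label{lingauss}
A_{11}B_{22}+A_{22}B_{11}=0.
\end{equation}
Define an $\mathbb{R}^3$-valued one-form by $\omega(X)=\nu\times BX$. The Codazzi equations and \eqref{lingauss} give
\begin{align*}
d\omega(e_1,e_2)&=-Ae_1\times Be_2+Ae_2\times Be_1=-(A_{11}B_{22}+A_{22}B_{11})\nu=0,\\
d(F\times\omega)(e_1,e_2)&=e_1\times\omega(e_2)-e_2\times\omega(e_1)=(B_{12}-B_{21})\nu=0.
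\end{align*}
Hence $F\times\omega=dY$ for some $Y:\bar D\to\mathbb{R}^3$. On $\partial D$,
$$Y'=\mu\times(\nu\times B\tau)=B(\tau,\mu)\nu=-(\xi\cdot\nu)\nu.$$
Integration gives $M\xi=0$. Thus $\xi=0$, and we may assume that $Y=0$ on $\partial D$. By Stokes' theorem,
$$0=\int_Dd(Y\cdot\omega)=2\int_DF\cdot\big(\omega(e_1)\times\omega(e_2)\big)\,\mathrm{d}vol_{h_{t_0}}=2\int_D(F\cdot\nu)\det B\,\mathrm{d}vol_{h_{t_0}}.$$
Here, $F\cdot\nu>0$ by Lemma \ref{convex}, while $\det B=-B_{11}^2A_{22}/A_{11}-B_{12}^2$ by \eqref{lingauss}. It follows that $B=0$ and so $w=0$. Since $\mathcal{L}$ has index zero, it is invertible.
\end{proof}

\subsection{Existence of nearby solutions}
\begin{prop}\label{open}
The projection $\mathcal{S}\to[0,1]$, $(t,q)\mapsto t$, is a local homeomorphism.
\end{prop}
\begin{proof}
With $(t_0,q_0)$ and $\nu$ fixed as above, consider the equations
$$P_t(q)=0,\qquad Rq=\xi\cdot\nu$$
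for $(q,\xi)\in C^{j,\alpha}(\bar D,\mathbb{C})\times\mathbb{R}^3$. Their linearisation at $t=t_0$ and $(q_0,0)$ is $\mathcal{L}$. By the implicit function theorem, for every $t\in[0,1]$ near $t_0$ there is exactly one solution $(q_t,\xi_t)$ near $(q_0,0)$, and it depends continuously on $t$. We claim that $\xi_t=0$.

Since $P_t(q_t)=0$, there is an associated isometric immersion of $(\bar D,h_t)$. Its normal $\nu_t$ converges uniformly to $\nu$ as $t\to t_0$. For this immersion, \eqref{balance} reads
$$\int_{\partial D}(\xi_t\cdot\nu)\,\nu_t\,\mathrm{d}s_{h_t}=0.$$
This is a linear equation for $\xi_t$ whose matrix tends to the invertible matrix $M$. Hence $\xi_t=0$ for $t$ near $t_0$. Near $(t_0,q_0)$, the set $\mathcal{S}$ is therefore the graph of $t\mapsto q_t$.
\end{proof}

\section{Compactness of the solution space}
Let $(t,q)\in\mathcal{S}$ and let $A$ be given by \eqref{A}. We write $K=K_t$ and denote the connection and Laplacian of $h_t$ by $\nabla$ and $\Delta$. Constants called $c$ do not depend on $(t,q)$.

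\subsection{An estimate for the mean curvature}
\begin{lem}\label{weyl}
The function $H^2=4(K+|q|^2)$ satisfies
$$\max_{\bar D}H^2\leq4\max_{\bar D}K+\max_{\bar D}\frac{|\Delta K|}{K}+\max_{\partial D}|\partial_\mu K|.$$
\end{lem}
\begin{proof}
The Codazzi equations and the Ricci identity give $\Delta A=\nabla^2H+K(2A-Hh_t)$. Applying $\Delta$ to $2K=H^2-|A|^2$, we obtain
$$\Delta K=\langle Hh_t-A,\nabla^2H\rangle+|\nabla H|^2-|\nabla A|^2-K(H^2-4K).$$
As $Hh_t-A>0$, it follows that $H^2-4K\leq-\Delta K/K$ at an interior maximum of $H$.

On $\partial D$, the principal curvatures are $a=A(\tau,\tau)$ and $b=A(\mu,\mu)$. Differentiating $A(\tau,\mu)=0$ along $\partial D$ and using the Codazzi equations, we find
$$(\nabla_\mu A)(\tau,\tau)=(\nabla_\tau A)(\tau,\mu)=b-a.$$
Consequently,
$$\partial_\mu K=b\,(\nabla_\mu A)(\tau,\tau)+a\,(\nabla_\mu A)(\mu,\mu)=a\,\partial_\mu H+(b-a)^2.$$
If $H$ attains its maximum on $\partial D$, then $\partial_\mu H\geq0$ and thus $H^2-4K=(b-a)^2\leq\partial_\mu K$ at that point.
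\end{proof}

\subsection{A H\"older estimate}
The equation $P_t(q)=0$ can be written as
\begin{equation}\label{quasilinear}
L_\sigma q=f,\qquad\text{where}\quad\sigma=\frac{q}{\sqrt{K+|q|^2}},\quad f=\frac{2\partial_{\bar z}v_t}{v_t}\,q+\frac{\partial_zK}{2\sqrt{K+|q|^2}}.
\end{equation}
By Lemmas \ref{path} and \ref{weyl}, we have $|q|+|f|\leq c$ and $|\sigma|\leq\theta$ for some $\theta<1$ which is independent of $(t,q)$.

\begin{lem}\label{holder}
There is $\beta\in(0,\alpha]$ such that $|q|_{C^{0,\beta}(\bar D)}\leq c$ for all $(t,q)\in\mathcal{S}$.
\end{lem}
\begin{proof}
By \eqref{quasilinear}, $|\partial_{\bar z}q|\leq\frac\theta2(|\partial_zq|+|\partial_{\bar z}q|)+c$, and hence
\begin{equation}\label{distortion}
|\partial_{\bar z}q|\leq\theta|\partial_zq|+c.
\end{equation}
We extend $q$ to $\mathbb{C}$ by setting $q(z)=z^{-4}\,\overline{q(1/\bar z)}$ for $|z|>1$. Because $Rq=0$, the extension is continuous and thus locally Lipschitz. For $|z|>1$, we have
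$$|\partial_{\bar z}q(z)|=|z|^{-6}|(\partial_{\bar z}q)(1/\bar z)|,\qquad|\partial_zq(z)|\geq|z|^{-6}|(\partial_zq)(1/\bar z)|-c,$$
so \eqref{distortion} holds almost everywhere in $\mathbb{C}$ with a larger $c$. Since $q$ is bounded, it also holds for $W=\chi q$, where $\chi\in C_c^\infty(\mathbb{C})$ is a fixed function equal to one on $\bar D$.

For compactly supported Lipschitz functions and $p\geq2$, the Calder\'on-Zygmund inequality states that $|\partial_zW|_{L^p}\leq C_p|\partial_{\bar z}W|_{L^p}$, where $C_p\to1$ as $p\to2$, see \cite[Chapter V]{ahlfors}. We choose $p>2$ with $\theta C_p<1$. Then $|\partial_{\bar z}W|_{L^p}\leq\theta C_p|\partial_{\bar z}W|_{L^p}+c$, and so $|\bar\nabla W|_{L^p}\leq c$. Morrey's inequality gives the claim with $\beta=\min\{\alpha,1-2/p\}$.
\end{proof}

\begin{prop}\label{compact}
The space $\mathcal{S}$ is compact.
\end{prop}
\begin{proof}
Let $1\leq l\leq j$ and $0<\beta\leq\alpha$. A bound for $q$ in $C^{l-1,\beta}$ bounds $\sigma$ and $f$ in $C^{l-1,\beta}$, and hence, by \eqref{schauder}, bounds $q$ in $C^{l,\beta}$. Starting from Lemma \ref{holder}, we obtain uniform bounds in $C^{1,\beta}$, thus in $C^{0,\alpha}$, and then in $C^{1,\alpha},\dots,C^{j,\alpha}$.

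Every sequence in $\mathcal{S}$ therefore has a subsequence $(t_n,q_n)$ with $t_n\to t$ and $q_n\to q$ in $C^j$, where $(t,q)\in\mathcal{S}$. The corresponding functions $\sigma_n$ and $f_n$ converge in $C^{j-1,\alpha}$, so that
$$L_{\sigma_n}(q_n-q)=f_n-f+(L_\sigma-L_{\sigma_n})q\to0\qquad\text{in }C^{j-1,\alpha}.$$
By \eqref{schauder}, $q_n\to q$ in $C^{j,\alpha}$.
\end{proof}

\section{Proof of Theorem \ref{main}}
By Propositions \ref{open} and \ref{compact}, the number of functions $q$ with $(t,q)\in\mathcal{S}$ is finite and locally constant in $t$. Since $K_0$ is constant, $(0,0)\in\mathcal{S}$, and Lemma \ref{weyl} shows that there is no other solution for $t=0$. Hence, for every $j$ as in \eqref{j}, the problem
\begin{equation}\label{final}
P_1(q)=0,\qquad Rq=0
\end{equation}
has exactly one solution in $C^{j,\alpha}(\bar D,\mathbb{C})$. As $j=2$ is admissible, this solution $q$ does not depend on $j$.

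\subsection{Existence}
By Lemmas \ref{boundary} and \ref{convex}, $q$ gives rise to an isometric embedding $F$ of $(\bar D,h)$ into the closed unit ball with free boundary. It is of class $C^{j+2,\alpha}$ for every $j$ as in \eqref{j}. We may always take $j=k-2$, so $F$ is of class $C^{k,\alpha}$. If $K_h\in C^{k-1,\alpha}(\bar D)$, we may take $j=k-1$, so $F$ is of class $C^{k+1,\alpha}$. Conversely, if $F$ is of class $C^{k+1,\alpha}$, then $K_h=\det A\in C^{k-1,\alpha}(\bar D)$.

\subsection{Uniqueness}
Let $\tilde F$ be an isometric immersion of $(\bar D,h)$ of class $C^{4,\alpha}$ with free boundary. Its second fundamental form is definite, and after reflecting $\tilde F$ through a plane containing the origin if necessary, it is positive. It then has the form \eqref{A} for some $\tilde q\in C^{2,\alpha}(\bar D,\mathbb{C})$. By the Codazzi equations and Lemma \ref{boundary}, $\tilde q$ solves \eqref{final}. Thus $\tilde q=q$, and Bonnet's theorem gives $\tilde F=QF+x_0$ with $Q\in SO(3)$ and $x_0\in\mathbb{R}^3$. On $\partial D$, Lemma \ref{boundary} yields $\tilde F=d\tilde F(\mu)=Q\,dF(\mu)=QF$. Hence $x_0=0$. \qed

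\appendix
\section{Ellipticity and the Lopatinski-Shapiro condition}\label{lopatinski}
We regard $L_\sigma$ as a real $2\times2$-system. Its symbol at $\zeta\in\mathbb{R}^2=\mathbb{C}$ is the real linear map
$$w\mapsto\tfrac12\big(\zeta w-\bar\zeta\,\Re(\bar\sigma w)\big).$$
The right hand side has modulus at least $\frac12(1-\theta)|\zeta||w|$, so $L_\sigma$ is uniformly elliptic.

Now freeze the coefficients at a point of $\partial D$, and let $y_1$ and $y_2$ be tangential and inward normal linear coordinates. The homogeneous system takes the form $\partial_2U=T\partial_1U$ with a real $2\times2$-matrix $T$ whose eigenvalues are, by ellipticity, non-real and conjugate. Given a real number $\eta\neq0$, the solutions $e^{i\eta y_1}V(y_2)\in\mathbb{C}^2$ which decay as $y_2\to\infty$ are the multiples of $e^{i\eta(y_1+\lambda y_2)}V_0$, where $V_0$ is an eigenvector for the eigenvalue $\lambda$ with $\eta\Im\lambda>0$. The Lopatinski-Shapiro condition requires that the boundary operator does not annihilate $V_0$. The frozen operator $R$ is a non-zero real linear functional. If it annihilated $V_0$, it would also annihilate $\bar V_0$, which is impossible as these two vectors span $\mathbb{C}^2$. By compactness, the condition holds uniformly for $|\sigma|\leq\theta$ and $z\in\partial D$.

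\section{An example concerning the regularity}\label{example}
Let $\chi\in C_c^\infty(D)$ be equal to one near the origin, and let
$$h=v^{-2}|dz|^2,\qquad v=2+|z|^2+\epsilon\,\chi\,|\Re z|^{k+\alpha}.$$
This metric is of class $C^{k,\alpha}$. By \eqref{curvatures}, $k_h=1$, and $K_h>0$ if $\epsilon>0$ is small. If $h$ had an isometric immersion into $\mathbb{R}^3$ of class $C^{k+1}$, then $K_h=\det A$ would be of class $C^{k-1}$, and so would $\bar\Delta v=(K_h+|\bar\nabla v|^2)/v$. However, near the origin,
$$\bar\Delta v=4+\epsilon(k+\alpha)(k+\alpha-1)|\Re z|^{k-2+\alpha},$$
which is not of class $C^{k-1}$.

\end{document}
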